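\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zt}{\Z^{\theta}}
\newcommand{\ot}{\otimes}
\newcommand{\bq}{\mathfrak q}
\newcommand{\bp}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\qti}{\widetilde q}
\newcommand{\toba}{\mathscr B}
\newcommand{\wtoba}{\widetilde{\mathscr B}}
\newcommand{\htoba}{\widehat{\mathscr B}}
\newcommand{\hZ}{\widehat{\mathcal Z}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\fO}{\mathfrak O}
\newcommand{\wfO}{\underline{\mathfrak O}}
\newcommand{\hO}{\widehat{\underline{\mathfrak O}}{}^{\bq}_+}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ve}[1]{\overset{#1}{\circ}}
\newcommand{\ed}[1]{\overset{#1}{\rule[.55ex]{1.5em}{.4pt}}}

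\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Graded pre-Nichols algebras and closed subsets]
{A short proof of the classification of graded pre-Nichols algebras by closed subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hopf algebras, Nichols algebras, Gelfand-Kirillov dimension.
MSC2020: 16T05, 16T20, 17B37}

\begin{abstract}
Angiono and Campagnolo parametrized the graded pre-Nichols algebras of diagonal
type with finite Gelfand-Kirillov dimension by sets of degrees closed by sums,
starting from the published list of eminent pre-Nichols algebras. We give a
shorter proof from the same starting point. One argument on degrees covers the
distinguished, the exceptional and the non-connected cases.

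We also show that the list itself needs a correction in type $\g(3,3)$, and we
isolate the single step where eminence is used.
\end{abstract}

\maketitle

\section{Introduction}

All vector spaces are over an algebraically closed field $\ku$ of characteristic
zero. At a root of unity, the positive part $U_q^+(\g)$ of the quantum group of De
Concini, Kac and Procesi \cite{DKP} is an extension of $\mathfrak u_q^+(\g)$ by the
coordinate ring of a unipotent group. Angiono \cite{An} attached a similar
extension $\wtoba_\bq$ to each finite-dimensional Nichols algebra $\toba_\bq$ of
diagonal type with braiding matrix $\bq$. It is a \emph{pre-Nichols algebra}, that
is, an $\N_0$-graded braided Hopf algebra between the tensor algebra and $\toba_\bq$.

The graded duals of pre-Nichols algebras appear when the Lifting Method \cite{AS}
is applied to pointed Hopf algebras of finite Gelfand-Kirillov dimension; see
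\cite{AHV} for a recent application. By \cite{AG}, $\GK\toba_\bq<\infty$ exactly
when the root system of $\bq$ is finite, and such matrices are listed in \cite{H}.
Following \cite{ASa}, a pre-Nichols algebra of finite $\GK$ is \emph{eminent} if
it projects onto all the others of finite $\GK$.

Throughout the paper we assume that
\begin{equation}\label{eq:standing}
\parbox{0.82\textwidth}{$\GK\toba_\bq<\infty$, and no connected component of $\bq$
is a single vertex labelled $\pm1$ or is of Cartan type $A_n$ or $D_n$ with $q=-1$.}
\end{equation}
For connected $\bq$, the papers \cite{ASa,ACS1,ACS2,C} give an explicit pre-Nichols
algebra $\htoba_\bq$ and state that it is eminent. It comes with a finite set
$\hO\subset\N_0^\theta$, recalled in \S\ref{subsec:list}. For general $\bq$, let
$\htoba_\bq$ be the braided tensor product of the algebras of the connected
components and let $\hO$ be the union of their sets. Let $\hZ_\bq$ be the algebra
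of coinvariants of $\htoba_\bq\twoheadrightarrow\toba_\bq$. A subset $B$ of a set
$\Phi\subset\zt$ is \emph{closed by sums} if $(B+B)\cap\Phi\subseteq B$. We prove
the main theorem of Angiono and Campagnolo \cite[Theorem 1.1]{AC} in the following
form.

\begin{theorem}\label{thm:main}
Let $\bq$ be as in \eqref{eq:standing}. Then $\hZ_\bq$ is a $q$-polynomial algebra
in homogeneous variables $z_\beta$ of degree $\beta\in\hO$. Fix any such variables
and, for $B\subseteq\hO$ closed by sums, set
\[
\toba(\bq,B):=\htoba_\bq/\langle z_\beta\mid\beta\in\hO-B\rangle .
\]
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{item:main-1} $\toba(\bq,B)$ is an $\N_0^\theta$-graded pre-Nichols
algebra and $\GK\toba(\bq,B)=\GK\toba_\bq+|B|$. The map $B\mapsto\toba(\bq,B)$ is
an anti-isomorphism from the poset of subsets of $\hO$ closed by sums onto the
poset of $\N_0^\theta$-graded pre-Nichols quotients of $\htoba_\bq$.
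\item\label{item:main-2} If the algebras of the connected components are eminent,
then so is $\htoba_\bq$. Thus the last poset consists of all $\N_0^\theta$-graded
pre-Nichols algebras of $\bq$ with finite $\GK$.
\end{enumerate}
\end{theorem}

In \cite{AC} the hypothesis of \ref{item:main-2} is quoted from
\cite{ASa,ACS1,ACS2,C} and is built into the notation $\htoba_\bq$. With that
input, Theorem \ref{thm:main} gives all of \cite[Theorem 1.1]{AC}; the formula
$\GK\toba(\bq,B)=|B|$ stated there is the case $\dim\toba_\bq<\infty$. We display
the hypothesis because the quoted statement does not hold for every diagram.
Remark \ref{rem:g33} gives a diagram of type $\g(3,3)$ where both the hypothesis
and the conclusion of \ref{item:main-2} fail for the listed algebra. For such a
diagram neither \cite{AC} nor this paper determines the whole poset.

\medbreak

The proof starts from a simple observation. The degrees occurring in $\hZ_\bq$ lie
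in a subgroup of $\zt$ that contains no simple root, so an operator on $\hZ_\bq$
that shifts degrees by a simple root is zero. It follows from the Hilbert series
alone that $\hZ_\bq$ is a skew central Hopf subalgebra, dual up to twist to an
enveloping algebra $U(\n)$. This replaces the analysis of five exceptional
diagrams in \cite[Proposition 4.1]{AC}, and it allows us to classify the quotients
once, where \cite{AC} does so separately in the exceptional, distinguished and
non-connected cases. Beyond the results of \cite{AAR}, only one bracket of $\n$ has
to be shown nonzero. The twist that we need comes from linear algebra, while
\cite[Lemma 2.8]{AC} goes through the list of \cite{H}.

Several ideas are kept from \cite{AC}: twisting, the passage from Hopf ideals to Lie
subalgebras, the use of the cube of a root vector in the exceptional cases (which
goes back to \cite{ASa} in type $A_2$), and the proof of \ref{item:main-2}. The
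factorization in Lemma \ref{lem:coinv} is in the style of Milnor and Moore \cite{MM}.

In \S\ref{sec:prelim} we state the results that we quote and construct the twists.
In \S\ref{sec:ideals} we classify the graded quotients of any pre-Nichols algebra
satisfying three conditions. In \S\ref{sec:posets} we verify these conditions for
$\htoba_\bq$.

\subsection*{Notation}
Let $\alpha_1,\dots,\alpha_\theta$ be the standard basis of $\zt$; we abbreviate
$\sum a_i\alpha_i$ as $1^{a_1}\cdots\theta^{a_\theta}$. From now on \emph{graded}
means $\N_0^\theta$-graded, and $\Hc_U=\sum\dim U_\alpha\,t^\alpha$ is the Hilbert
series of $U$. For a finite set $\Phi\subset\N_0^\theta-\{0\}$ we put
$h_\Phi=\prod_{\beta\in\Phi}(1-t^\beta)^{-1}$. The letter $\xi$ denotes a primitive
cube root of unity. References follow the numbering of the arXiv versions when
these are listed.

\section{Preliminaries on pre-Nichols algebras of diagonal type}\label{sec:prelim}

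\subsection{Pre-Nichols algebras and their coinvariants}

Let $V$ have basis $x_1,\dots,x_\theta$, with $\deg x_i=\alpha_i$. We extend
$\bq=(q_{ij})$ to a bicharacter $q_{\alpha\beta}$ of $\zt$ and set
$\qti_{\alpha\beta}=q_{\alpha\beta}q_{\beta\alpha}$. Pre-Nichols algebras are ordered
by $R\le R'$ if $\id_V$ induces a map $R\twoheadrightarrow R'$. If $R$ is graded and
$x,y\in R$ have degrees $\alpha,\beta$, then $[x,y]_c=xy-q_{\alpha\beta}yx$, and
$(1\ot x)(y\ot1)=q_{\alpha\beta}\,y\ot x$ in $R\ot R$. We write
$x_{i_1\cdots i_k}=[x_{i_1},x_{i_2\cdots i_k}]_c$. Expanding both sides gives
\begin{equation}\label{eq:jacobi}
[[x,y]_c,z]_c=[x,[y,z]_c]_c\qquad\text{for homogeneous $x,y,z$ with }[x,z]_c=0 .
\end{equation}
The subgroup mentioned in the Introduction is
\[
\Lambda:=\{\lambda\in\zt\mid q_{\lambda\lambda}=1\text{ and }\qti_{\lambda\alpha}=1
\text{ for all }\alpha\in\zt\}.
\]
In the diagram of a Nichols algebra of finite $\GK$, a vertex labelled $1$ is
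isolated \cite[Proposition 4.16]{AAH}. So \eqref{eq:standing} gives $q_{ii}\ne1$,
and hence
\begin{equation}\label{eq:key}
\alpha_i\notin\Lambda\qquad\text{for all }i.
\end{equation}

Let $R$ be a graded pre-Nichols algebra, with projection $\pi:R\to\toba_\bq$. Set
\[
Z_R:=\{x\in R\mid(\id\ot\pi)\Delta(x)=x\ot1\}.
\]
It is immediate that $Z_R$ is a graded subalgebra, that $\Delta(Z_R)\subseteq R\ot Z_R$
and that $[x_i,Z_R]_c\subseteq Z_R$. By the general theory of connected braided Hopf
algebras, see \cite[Proposition 3.6]{A+} and \cite[Lemma 2.4]{ACS1},
\begin{equation}\label{eq:extension}
\ker\pi=RZ_R^+,\qquad \Hc_R=\Hc_{\toba_\bq}\Hc_{Z_R}.
\end{equation}

\begin{lemma}\label{lem:coinv}
Let $s:\toba_\bq\to R$ be a graded linear section of $\pi$.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{item:coinv-test} $x\in Z_R$ if and only if $\Delta(x)$ has no component
in $R\ot V$.
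\item\label{item:coinv-free} The map $\toba_\bq\ot Z_R\to R$, $b\ot z\mapsto s(b)z$,
is bijective.
\item\label{item:coinv-map} If $\varphi:R\twoheadrightarrow R'$ is a map of graded
pre-Nichols algebras, then $\varphi(Z_R)=Z_{R'}$ and
$\ker\varphi=R\,(Z_R\cap\ker\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:coinv-test} The condition is clearly necessary. Assume that it holds and
write $(\id\ot\pi)\Delta(x)=\sum y_k\ot b_k$ with the $y_k$ linearly independent. By
coassociativity, $\Delta(b_k)$ has no component in $\toba_\bq\ot V$. In a Nichols
algebra this forces $b_k\in\ku$, so $x\in Z_R$.

\ref{item:coinv-free} We have $R=s(\toba_\bq)+RZ_R^+$, so the map is onto by
induction on the degree. Both sides have the same Hilbert series.

\ref{item:coinv-map} Clearly $\varphi(Z_R)\subseteq Z_{R'}$. The bijections given by
the sections $s$ and $\varphi s$ identify $\varphi$ with $\id\ot\varphi|_{Z_R}$.
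\end{proof}

\subsection{The algebras $\wtoba_\bq$ and $\htoba_\bq$}\label{subsec:list}

Let $\bq$ be connected. A root $\beta$ of $\toba_\bq$ is a \emph{Cartan root} if
$\qti_{\beta\alpha}$ is a power of $q_{\beta\beta}$ for every $\alpha\in\zt$. Let
$\fO^\bq$ be the set of Cartan roots and $N_\beta=\ord q_{\beta\beta}$. When
$\dim\toba_\bq<\infty$, set $\wfO^\bq=\{N_\beta\beta\mid\beta\in\fO^\bq\}$ and
$\wfO^\bq_+=\wfO^\bq\cap\N_0^\theta$.

Five diagrams with $\dim\toba_\bq<\infty$ are called \emph{exceptional}. They are
shown below, with $N=\ord q>2$; the last two are of type $\g(2,3)$. The sets
$\wfO^\bq_+$ are read from \cite{AA}, as in \cite[(4.2)]{AC}.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{2}
\begin{tabular}{c|c|c|c}
type & diagram & $\wfO^\bq_+$ & extra degrees\\ \hline
$A_2$ & $\ve{\xi}\ed{\xi^2}\ve{\xi}$ & $1^3,\ 2^3,\ 1^32^3$ & $1^22,\ 12^2$\\
$\mathbf A_3(q|\{2\})$ & $\ve{q}\ed{q^{-1}}\ve{-1}\ed{q}\ve{q^{-1}}$
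 & $1^N,\ 3^N$ & $12^23$\\
$\mathbf A_3(q|\{1,2,3\})$ & $\ve{-1}\ed{q}\ve{-1}\ed{q^{-1}}\ve{-1}$
 & $1^N2^N,\ 2^N3^N$ & $13$\\
$d_1$ & $\ve{-1}\ed{\xi}\ve{-1}\ed{\xi}\ve{-1}$
 & $1^32^3,\ 2^33^3,\ 1^32^63^3,\ 1^62^63^6$ & $1^22^33,\ 12^33^2$\\
$d_2$ & $\ve{-1}\ed{\xi^2}\ve{\xi}\ed{\xi}\ve{-1}$
 & $1^32^33^3,\ 2^3,\ 1^32^63^3,\ 2^63^6$ & $1^22^33^2,\ 12^33$
\end{tabular}
\end{center}

The next statement collects all that we use about the structure of $\htoba_\bq$.

\begin{theorem}[\cite{An,ASa,ACS1,ACS2,C}]\label{thm:list}
Let $\bq$ be connected. Then $\htoba_\bq$ is a graded pre-Nichols algebra, and the
following hold.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item If $\dim\toba_\bq<\infty$, the distinguished pre-Nichols algebra $\wtoba_\bq$
is graded, with Hilbert series $\Hc_{\toba_\bq}h_{\wfO^\bq_+}$. If moreover $\bq$ is
not exceptional, then $\htoba_\bq=\wtoba_\bq$ and $\hO=\wfO^\bq_+$.
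\item If $\bq$ is exceptional, there is a graded extension
$Z'\hookrightarrow\htoba_\bq\twoheadrightarrow\wtoba_\bq$, where $Z'$ is a
$q$-polynomial algebra with one variable in each extra degree. The set $\hO$
consists of $\wfO^\bq_+$ and the extra degrees. The variables of $Z'$ are
\begin{align*}
&x_{112}, && x_{221} &&\text{for }A_2,\\
&[[x_{12},x_{123}]_c,x_2]_c, && [[x_{123},x_{23}]_c,x_2]_c &&\text{for }d_1,\\
&[x_{123},[x_{123},x_2]_c]_c, && [[x_{123},x_2]_c,x_2]_c &&\text{for }d_2.
\end{align*}
In $\htoba_\bq$ we have $x_{13}=x_2^2=x_3^2=0$ for $d_1$, and $x_{13}=x_{221}=0$ for $d_2$.
\item If $\dim\toba_\bq=\infty$, then either $\htoba_\bq=\toba_\bq$ and
$\hO=\emptyset$, or $\htoba_\bq$ is an extension of $\toba_\bq$ by a polynomial
algebra in one variable of degree $\lambda$, and $\hO=\{\lambda\}$. In the latter
case, either $\lambda=N_\beta\beta$ for a Cartan root $\beta$, or $\bq$ has one of the
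two diagrams $\mathbf A_3$ above with $N=\infty$ and $\lambda$ is its extra degree.
\end{enumerate}
\end{theorem}

The degrees $N_\beta\beta$ lie in $\Lambda$ by the definition of a Cartan root, and
the extra degrees do so by direct evaluation on the diagrams. Hilbert series are
multiplicative in extensions \cite[Lemma 2.4]{ACS1}, so
\begin{equation}\label{eq:hilbert-hat}
\Hc_{\htoba_\bq}=\Hc_{\toba_\bq}\,h_{\hO},\qquad\hO\subset\Lambda .
\end{equation}
This remains true for non-connected $\bq$, since both $\htoba_\bq$ and $\toba_\bq$
are tensor products over the components.

As in \cite{AC}, we also use the following result of Andruskiewitsch, Angiono and
Rossi Bertone \cite[Theorems 1.1 and 3.7]{AAR}. We take the hypothesis of part (b)
in the form given in \cite[(2.52) and Theorem 2.40]{AA}.

\begin{theorem}\label{thm:AAR}
Let $\bq$ be connected with $\dim\toba_\bq<\infty$.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
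\item $\wfO^\bq$ is the root system of a semisimple Lie algebra $\g^\bq$, possibly
zero. The reflection along $N_\beta\beta$ is conjugate in the Weyl groupoid to the
simple reflection at a Cartan vertex. In particular it permutes $\fO^\bq$, preserves
the numbers $N_\alpha$, and sends each $\alpha\in\zt$ into $\alpha+\Z\beta$.
\item If $q_{\alpha\beta}^{N_\beta}=1$ for all $\alpha,\beta\in\fO^\bq$, then the
graded dual of $Z_{\wtoba_\bq}$ is the enveloping algebra of the positive part of
$\g^\bq$, graded by its root spaces.
\end{enumerate}
\end{theorem}

\subsection{Twisting}\label{subsec:twist}

Two matrices $\bp$, $\bq$ are \emph{twist-equivalent} if
$p_{\alpha\alpha}=q_{\alpha\alpha}$ for all $\alpha\in\zt$. Then
$p_{\alpha\beta}=q_{\alpha\beta}\,\sigma(\alpha,\beta)\sigma(\beta,\alpha)^{-1}$ for
some bicharacter $\sigma$. Rescaling the components of bidegree $(\alpha,\beta)$ of
the product by $\sigma(\alpha,\beta)$, and those of the coproduct by its inverse,
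turns the graded pre-Nichols algebras of $\bq$ into those of $\bp$; see
\cite[Proposition 3.9]{AS} and \cite[Lemma 2.9]{ASa}. The Hilbert series, the graded
ideals and coideals, and the subspace $Z_R$ do not change.

\begin{lemma}\label{lem:twist}
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{item:twist-1} Some matrix twist-equivalent to $\bq$ is trivial on
$\Lambda\times\Lambda$.
\item\label{item:twist-2} If $\bq$ is connected and $\dim\toba_\bq<\infty$, then some
matrix twist-equivalent to $\bq$ satisfies the hypothesis of Theorem \ref{thm:AAR} (b).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a bicharacter of a subgroup $M\subseteq\zt$ with
$p(\alpha,\alpha)=q_{\alpha\alpha}$ for all $\alpha\in M$. Then $p/\bq$ is a
homomorphism $\bigwedge^2M\to\ku^\times$. As $\bigwedge^2M$ embeds in
$\bigwedge^2\zt$ and $\ku^\times$ is divisible, it extends to $\bigwedge^2\zt$. So
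$p$ is the restriction of a matrix twist-equivalent to $\bq$.

For \ref{item:twist-1} take $M=\Lambda$ and $p=1$. For \ref{item:twist-2}, let
$N_{\beta_j}\beta_j$, $1\le j\le r$, be the simple roots of $\wfO^\bq$, and
$M=\bigoplus\Z\beta_j$. Every root of $\wfO^\bq$ is obtained from a simple one by
simple reflections, so $\fO^\bq\subset M$ by Theorem \ref{thm:AAR} (a). Let
$p(\beta_i,\beta_j)$ be $\qti_{\beta_i\beta_j}$, $q_{\beta_j\beta_j}$ or $1$,
according as $i<j$, $i=j$ or $i>j$. This is always a power of $q_{\beta_j\beta_j}$.
Hence $p(M,N_{\beta_j}\beta_j)=1$ for all $j$, and so $p(\fO^\bq,\wfO^\bq)=1$.
\end{proof}

\section{Hopf ideals and subsets closed by sums}\label{sec:ideals}

In this section $R$ is a graded pre-Nichols algebra of $\bq$, $Z=Z_R$, and
$\Phi\subset\N_0^\theta-\{0\}$ is a finite set such that
\begin{equation}\tag{H}\label{eq:H}
\Hc_R=\Hc_{\toba_\bq}\,h_\Phi,\qquad\Phi\subset\Lambda .
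\end{equation}
By \eqref{eq:extension}, $\Hc_Z=h_\Phi$. In particular all degrees occurring in $Z$
lie in $\Lambda$.

\begin{lemma}\label{lem:central}
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item\label{item:central} $[x,z]_c=[z,x]_c=0$ for all homogeneous $x\in R$, $z\in Z$.
\item\label{item:hopf} $Z$ is a Hopf subalgebra of $R$.
\item\label{item:left} $x\in Z$ if and only if $\Delta(x)$ has no component in $V\ot R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:central} The element $[x_i,z]_c$ of $Z$ has degree in $\alpha_i+\Lambda$,
so it is zero by \eqref{eq:key}. Since the $x_i$ generate $R$, we get $[x,z]_c=0$.
Since $\deg z\in\Lambda$, $[z,x]_c$ is a multiple of $[x,z]_c$.

\ref{item:hopf} Let $z\in Z$. As $\Delta(Z)\subseteq R\ot Z$, the degree of each
middle factor of $(\id\ot\Delta)\Delta(z)$ is a difference of two degrees occurring
in $Z$. By \eqref{eq:key} there is no component in $R\ot V\ot R$. Coassociativity and
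Lemma \ref{lem:coinv} \ref{item:coinv-test} give $\Delta(z)\in Z\ot R$. So $Z$ is a
connected graded subbialgebra, hence a Hopf subalgebra.

\ref{item:left} The antipode $\mathcal S$ is bijective, $\mathcal S(Z)=Z$ and
$\Delta\mathcal S=(\mathcal S\ot\mathcal S)c\Delta$. Apply Lemma \ref{lem:coinv}
\ref{item:coinv-test} to $\mathcal S(x)$.
\end{proof}

By Lemma \ref{lem:twist} \ref{item:twist-1} we may twist so that $\bq$ is trivial on
$\Phi\times\Phi$. Then $Z$ is an ordinary commutative Hopf algebra. Recall that a
connected graded cocommutative Hopf algebra is the enveloping algebra of its
primitive elements \cite[Theorem 5.18]{MM}. So the graded dual of $Z$ is $U(\n)$,
where $\n$ is the graded dual of $Z^+/(Z^+)^2$. The PBW theorem gives
$\prod_\beta(1-t^\beta)^{-\dim\n_\beta}=h_\Phi$, that is,
\[
\n=\bigoplus_{\beta\in\Phi}\n_\beta,\qquad\dim\n_\beta=1 .
\]
Choose any $z_\beta\in Z_\beta-(Z^+)^2$, $\beta\in\Phi$. These elements generate $Z$,
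and they are algebraically independent because $\Hc_Z=h_\Phi$. Before the twist, $Z$
is therefore a $q$-polynomial algebra in the $z_\beta$. Every family of homogeneous
variables of $Z$ arises from such a choice.

We consider two more conditions.
\begin{itemize}[leftmargin=2.5em]
\item[(S)] If $\gamma=\beta_1+\dots+\beta_m$ with $m\ge2$ and
$\gamma,\beta_1,\dots,\beta_m\in\Phi$, then $\gamma-\beta_j\in\Phi$ for some $j$.
\item[(L)] If $\alpha,\beta,\alpha+\beta\in\Phi$, then $[\n_\alpha,\n_\beta]\ne0$.
\end{itemize}
Condition (L) does not depend on the chosen twist. Indeed, two choices differ by a
$\sigma$ that is symmetric on $\Phi\times\Phi$, and this multiplies each bracket by a
nonzero scalar.

\begin{theorem}\label{thm:quotients}
Assume \eqref{eq:H}, {\rm(S)} and {\rm(L)}. Then
\[
B\longmapsto R(B):=R/\langle z_\beta\mid\beta\in\Phi-B\rangle
\]
is an anti-isomorphism from the poset of subsets of $\Phi$ closed by sums onto the
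poset of graded pre-Nichols quotients of $R$. Moreover $\Hc_{R(B)}=\Hc_{\toba_\bq}h_B$.
\end{theorem}

\begin{proof}
The statement is invariant under twisting, so assume that $\bq$ is trivial on
$\Phi\times\Phi$. The graded Hopf ideals of $Z$ are the annihilators of the graded
Hopf subalgebras of $U(\n)$, and these are the enveloping algebras of the graded Lie
subalgebras of $\n$. By (L), the latter are the $\n_B=\bigoplus_{\beta\in B}\n_\beta$
with $B$ closed by sums. Put $I_B=U(\n_B)^\perp$, so that $\Hc_{Z/I_B}=h_B$.

By (S) and induction on the number of summands, an element of $\Phi$ that is a sum of
elements of $B$ belongs to $B$. So $Z/I_B$ is zero in each degree $\beta\in\Phi-B$,
and $I_B$ contains these $z_\beta$. They generate $I_B$, because the quotient of $Z$
by them also has Hilbert series $h_B$.

By Lemma \ref{lem:central}, $RI_B$ is a graded Hopf ideal of $R$, and it lies in
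$\ker\pi$. Hence $R(B)=R/RI_B$ is a graded pre-Nichols algebra. Lemma \ref{lem:coinv}
\ref{item:coinv-free} identifies $RI_B$ with $\toba_\bq\ot I_B$. This gives the
Hilbert series, and shows that $z_\beta$ is nonzero in $R(B)$ exactly when
$\beta\in B$. Thus $R(B')\le R(B)$ if and only if $B\subseteq B'$.

Finally let $\varphi:R\twoheadrightarrow R'$ be a graded pre-Nichols quotient. Then
$Z\cap\ker\varphi$ is a graded Hopf ideal of $Z$, so it equals some $I_B$. By Lemma
\ref{lem:coinv} \ref{item:coinv-map}, $\ker\varphi=RI_B$.
\end{proof}

\section{The poset of graded pre-Nichols algebras}\label{sec:posets}

From now on $R=\htoba_\bq$, $Z=\hZ_\bq$ and $\Phi=\hO$. Condition \eqref{eq:H} is
\eqref{eq:hilbert-hat}, so it remains to verify (S) and (L).

\subsection{One bracket in the exceptional cases}

Let $\bq$ be one of the exceptional diagrams $A_2$, $d_1$, $d_2$. Define
$e,f,w\in R$ by
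\[
(e,f,w)=\begin{cases}
(x_1,\ x_2,\ x_{12})&\text{for }A_2,\\
(x_{12},\ x_{32},\ [x_{123},x_2]_c)&\text{for }d_1,\\
(x_{123},\ x_2,\ [x_{123},x_2]_c)&\text{for }d_2.
\end{cases}
\]
Call their degrees $a$, $b$ and $\gamma=a+b$. In the three cases
$q_{\gamma\gamma}=\xi$, and the extra degrees are $u=a+\gamma$ and $v=b+\gamma$.

\begin{lemma}\label{lem:bracket}
$[\n_u,\n_v]\neq0$.
\end{lemma}

\begin{proof}
We evaluate the bracket on $w^3$.

\smallbreak
\emph{Step 1. Up to nonzero scalars, $[e,w]_c$ and $[w,f]_c$ are the variables of
$Z'$.} For $d_2$ this is their definition. For $A_2$ it follows from the identity
$[x_{12},x_2]_c=\xi q_{12}^2\,x_{221}$, which also holds for $d_2$. For $d_1$ and
$i=2,3$ we have $q_{ii}=-1$ and $x_i^2=0$, so $[[y,x_i]_c,x_i]_c=0$ for all
homogeneous $y$. As $x_{123}=[x_{12},x_3]_c$ by \eqref{eq:jacobi}, we get
$[x_{12},x_2]_c=[x_{123},x_3]_c=[w,x_2]_c=0$. Now \eqref{eq:jacobi} gives
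\[
[e,w]_c=[[x_{12},x_{123}]_c,x_2]_c,\qquad
[w,f]_c=[[w,x_3]_c,x_2]_c=[[x_{123},x_{23}]_c,x_2]_c .
\]
Since $Z'\subseteq Z$ and $\Hc_Z=h_\Phi$, these two elements span $Z_u$ and $Z_v$.

\smallbreak
\emph{Step 2. The coproduct of $w$.} For $A_2$ we have
$\Delta(w)=w\ot1+1\ot w+(1-\xi^2)x_1\ot x_2$. For $d_1$ and $d_2$, the relation
$x_{13}=0$ gives
\[
\Delta(x_{123})=x_{123}\ot1+1\ot x_{123}+(1-\qti_{12})\,x_1\ot x_{23}
+(1-\xi)\,x_{12}\ot x_3 .
\]
If $g,h$ have degrees $\mu,\nu$, then
\[
[g\ot h,\Delta(x_2)]_c=q_{\nu\alpha_2}[g,x_2]_c\ot h
+g\ot(hx_2-\qti_{\mu\alpha_2}q_{\nu\alpha_2}x_2h).
\]
Since $[x_{12},x_2]_c=0$ for both diagrams, there are $f',f''$ such that
\begin{equation}\label{eq:delta-w}
\Delta(w)=w\ot1+1\ot w+(1-\xi^2)\,x_{123}\ot x_2+x_{12}\ot f'+x_1\ot f''.
\end{equation}
For $d_1$ we find
$f'=(1-\xi)(-q_{32}x_{23}+x_3x_2-\xi q_{32}x_2x_3)=(1-\xi^2)x_{32}$. So in all three
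cases the component of $\Delta(w)$ of bidegree $(a,b)$ is $(1-\xi^2)\,e\ot f$.

\smallbreak
\emph{Step 3. $w^3\in Z$.} Let $X=w\ot1$, $W=1\ot w$ and $Y=g\ot h$, where $g,h$ have
degrees $\mu,\nu$ with $\mu+\nu=\gamma$. Put $\kappa=q_{\mu\gamma}^{-1}$ and
$\tau=q_{\gamma\nu}^{-1}$, so that $q_{\nu\gamma}=\xi\kappa$ and
$q_{\gamma\mu}=\xi\tau$. Let braces denote the sum of the products over all distinct
orderings of the factors. Multiplying out, with $1+\xi+\xi^2=0$, we obtain
\begin{align}
\{X,X,Y\}&=(w^2g+\xi\kappa\,wgw+\xi^2\kappa^2gw^2)\ot h\notag\\
&=\xi^2\kappa^2\,[[g,w]_c,w]_c\ot h,\label{eq:XXY}\\
\{Y,W,W\}&=g\ot(hw^2+\xi\tau\,whw+\xi^2\tau^2w^2h)\notag\\
&=\xi^2\tau^2\,g\ot[w,[w,h]_c]_c,\label{eq:YWW}\\
\{X,Y,W\}&=(wg-\kappa\,gw)\ot(hw-\tau\,wh)
=\kappa\tau\,[g,w]_c\ot[w,h]_c.\label{eq:XYW}
\end{align}
By Step 1 and Lemma \ref{lem:central} \ref{item:central},
$[[e,w]_c,w]_c=[w,[w,f]_c]_c=0$.

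For $A_2$ and $d_2$, the component of $\Delta(w)^3$ in $R\ot V$ is
$(1-\xi^2)\{X,X,e\ot x_2\}$. It vanishes by \eqref{eq:XXY}, so $w^3\in Z$ by Lemma
\ref{lem:coinv} \ref{item:coinv-test}. For $d_1$, the component in $V\ot R$ is
$\{x_1\ot f'',W,W\}$. Here $f''$ is a multiple of $x_2x_3x_2=x_2f$, because
$x_2^2=0$. As $[w,x_2]_c=0$, the element $[w,[w,x_2f]_c]_c$ is a multiple of
$x_2[w,[w,f]_c]_c=0$. So $w^3\in Z$ by \eqref{eq:YWW} and Lemma \ref{lem:central}
\ref{item:left}.

\smallbreak
\emph{Step 4. Conclusion.} In each term of $\Delta(w)$ other than $W$, the left factor
has degree one in $x_1$. The coefficient of $\alpha_1$ is $1$ in $v$ and $2$ in $u$.
A product of three terms with left degree $v$ would thus contain $W$ twice, and the
third term would have left degree $v=b+\gamma$, which is impossible. A product with
left degree $u$ contains $W$ once, and by Step 2 the other two left degrees can only
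be $a$ and $\gamma$. Hence the component of $\Delta(w^3)$ of bidegree $(v,u)$ is
zero, while that of bidegree $(u,v)$ is $(1-\xi^2)\{X,e\ot f,W\}$. By \eqref{eq:XYW}
and Step 1, the latter spans $Z_u\ot Z_v$. So for nonzero $\eta\in\n_u$ and
$\eta'\in\n_v$,
\[
[\eta,\eta'](w^3)=(\eta\ot\eta'-\eta'\ot\eta)\Delta(w^3)\ne0.\qedhere
\]
\end{proof}

\subsection{Connected diagrams}

\begin{prop}\label{prop:connected}
If $\bq$ is connected, then {\rm(S)} and {\rm(L)} hold.
\end{prop}

\begin{proof}
If $\dim\toba_\bq=\infty$, or if $\bq$ is one of the two exceptional diagrams
$\mathbf A_3$, then $\Phi$ is linearly independent and there is nothing to prove.

Let $\dim\toba_\bq<\infty$. The pair $(\wtoba_\bq,\wfO^\bq_+)$ satisfies (L) by Lemma
\ref{lem:twist} \ref{item:twist-2} and Theorem \ref{thm:AAR} (b), because
$[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$ for positive roots of a semisimple Lie
algebra. It satisfies (S) by the usual argument \cite[Ch.~VI, \S1]{Bo}: from
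$0<(\gamma,\gamma)=\sum_j(\gamma,\beta_j)$ we get $(\gamma,\beta_j)>0$ for some $j$,
and then $\gamma-\beta_j$ is a root. This settles the non-exceptional diagrams.

There remain $A_2$, $d_1$ and $d_2$. The height (for $A_2$) or the coefficient of
$\alpha_2$ (for $d_1$, $d_2$) takes only the values $3$ and $6$ on $\Phi$. So $m=2$
in (S), which therefore holds. By the table, the only sums to consider in (L) are
$u+v$ and $3a+3b$. The first is covered by Lemma \ref{lem:bracket}. The second takes
place in $\wfO^\bq_+$, and the Lie algebra attached to $\wtoba_\bq$ embeds in $\n$
by Lemma \ref{lem:coinv} \ref{item:coinv-map}. So it is covered by the previous
paragraph.
\end{proof}

\subsection{Arbitrary diagrams}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:hilbert-hat} and \S\ref{sec:ideals}, $\hZ_\bq$ is a $q$-polynomial
algebra as stated.

\ref{item:main-1} If an element of $\Phi$ is a sum of elements of $\Phi$, then all
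the summands are supported on its connected component. In the degrees supported on a
component, $R$, $Z$ and $\n$ agree with those of that component. So (S) and (L)
follow from Proposition \ref{prop:connected}, and Theorem \ref{thm:quotients} applies.

As $\toba_\bq$ has a PBW basis with finitely many generators, its Hilbert series in
one variable is $P(t)/\prod_{j=1}^n(1-t^{m_j})$ with $0\ne P\in\N_0[t]$. An algebra
generated in degree one with a series of this form has $\GK$ equal to $n$.
Multiplication by $h_B$ adds $|B|$ factors to the denominator, whence
$\GK\toba(\bq,B)=\GK\toba_\bq+|B|$.

\ref{item:main-2} Here we follow the argument of \cite[\S4.3]{AC}. Let $R'$ be a
pre-Nichols algebra of $\bq$ with finite $\GK$. The algebra $\htoba_\bq$ is presented
by the relations of its factors together with $x_{ij}=0$ for $i,j$ in different
components. The former hold in $R'$ because the factors are eminent.

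Let $i,j$ be in different components, so $\qti_{ij}=1$ and $q_{ii},q_{jj}\ne1$. Under
these conditions \cite[Proposition 3.2]{ASa} states that $x_{ij}=0$ in $R'$, unless
$q_{ii}=q_{jj}=-1$. In that case $i$ has a neighbour $k$ by \eqref{eq:standing}.
Suppose that $x_{ij}\ne0$. Then the primitive elements $x_{ij}$ and $x_k$ span a
braided subspace $V'$ in whose diagram a vertex labelled $1$ meets an edge labelled
$\qti_{ik}\ne1$. So $\GK\toba(V')=\infty$ by \cite[Proposition 4.16]{AAH}. But
$\GK\toba(V')\le\GK R'$ for every braided subspace $V'$ of primitive elements
\cite[Lemma 2.8]{ASa}, a contradiction. Hence $R'$ is a quotient of $\htoba_\bq$,
which has finite $\GK$ by \ref{item:main-1}.
\end{proof}

\begin{remark}\label{rem:g33}
The hypothesis in Theorem \ref{thm:main} \ref{item:main-2} cannot be dropped. Let
$\mathbf v$ be an indeterminate and $\bq(\mathbf v)$ a matrix with entries in
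$\pm\mathbf v^{\Z}$ and diagram
\[
\ve{\mathbf v^2}\ed{\mathbf v^{-2}}\ve{\mathbf v^2}\ed{\mathbf v^{-2}}
\ve{\mathbf v}\ed{\mathbf v^{-1}}\ve{-1}.
\]
It is of super type $\mathbf F(4)$ \cite[\S5.5]{AA}, so its Nichols algebra over
$\ku(\mathbf v)$ has $\GK$ equal to $10$, the number of positive even roots. The
$\ku[\mathbf v^{\pm1}]$-subalgebra generated by the $x_i$ is a braided Hopf algebra
over $\ku[\mathbf v^{\pm1}]$. Its homogeneous components are finitely generated and
torsion-free, hence free. Setting $\mathbf v=\xi$ we get a graded pre-Nichols algebra
of $\bq=\bq(\xi)$ with the same Hilbert series, and thus with $\GK$ equal to $10$.

On the other hand $\bq$ is of type $\g(3,3)$ \cite[\S8.4]{AA}. Its Nichols algebra is
finite-dimensional and $\wfO^\bq$ is of type $B_3$ \cite[Table 4]{AAR}. The tenth
even root $12^23^34^2$ has label $\mathbf v^{-3}$ and is no longer a root at
$\mathbf v=\xi$. So an algebra with Hilbert series $\Hc_{\toba_\bq}h_{\wfO^\bq_+}$
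has $\GK$ equal to $9$ and cannot be eminent. This diagram is not among the
exceptions of \cite[Theorem 1.1]{ACS2}, quoted as \cite[Theorem 2.4]{AC}. We do not
claim that it is the only one missing.

The example was suggested by the known relation between the Lie superalgebras
$\g(3,3)$ and $F(4)$ in characteristic $3$. A similar degeneration of $G_2$ at a cube
root of unity appears in \cite{ASa}.
\end{remark}

\begin{thebibliography}{ACS2}

\bibitem[AA]{AA} N. Andruskiewitsch, I. Angiono, \emph{On finite dimensional Nichols
algebras of diagonal type}, Bull. Math. Sci. \textbf{7} (2017), 353--573;
arXiv:1707.08387.

\bibitem[A+]{A+} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias, A. Masuoka,
C. Vay, \emph{Lifting via cocycle deformation}, J. Pure Appl. Algebra \textbf{218}
(2014), 684--703.

\bibitem[AAH]{AAH} N. Andruskiewitsch, I. Angiono, I. Heckenberger, \emph{On finite
GK-dimensional Nichols algebras over abelian groups}, Mem. Amer. Math. Soc.
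\textbf{271} (2021).

\bibitem[AAR]{AAR} N. Andruskiewitsch, I. Angiono, F. Rossi Bertone, \emph{Lie algebras
arising from Nichols algebras of diagonal type}, Int. Math. Res. Not. (2023);
arXiv:1911.06586.

\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger, L. Vendramin, \emph{On
Noetherian pointed Hopf algebras}, arXiv:2608.15856.

\bibitem[ASa]{ASa} N. Andruskiewitsch, G. Sanmarco, \emph{Finite GK-dimensional
pre-Nichols algebras of quantum linear spaces and of Cartan type}, Trans. Amer. Math.
Soc. Ser. B \textbf{8} (2021), 296--329; arXiv:2002.11087.

\bibitem[AS]{AS} N. Andruskiewitsch, H.-J. Schneider, \emph{Pointed Hopf algebras},
in: New directions in Hopf algebras, MSRI Publ. \textbf{43} (2002), 1--68.

\bibitem[An]{An} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform.
Groups \textbf{21} (2016), 1--33.

\bibitem[AC]{AC} I. Angiono, E. Campagnolo, \emph{Posets of finite GK-dimensional graded
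pre-Nichols algebras of diagonal type}, Doc. Math., doi:10.4171/DM/1032;
arXiv:2403.18465.

\bibitem[ACS1]{ACS1} I. Angiono, E. Campagnolo, G. Sanmarco, \emph{Finite GK-dimensional
pre-Nichols algebras of super and standard type}, J. Pure Appl. Algebra \textbf{228}
(2024); arXiv:2009.04863.

\bibitem[ACS2]{ACS2} I. Angiono, E. Campagnolo, G. Sanmarco, \emph{Finite GK-dimensional
pre-Nichols algebras of (super)modular and unidentified type}, J. Noncommut. Geom.
\textbf{17} (2023); arXiv:2110.11217.

\bibitem[AG]{AG} I. Angiono, A. Garc\'ia Iglesias, \emph{Finite GK-dimensional Nichols
algebras of diagonal type and finite root systems}, arXiv:2212.08169.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Ch. 4, 5 et 6},
Hermann, Paris, 1968.

\bibitem[C]{C} E. Campagnolo, \emph{Pre-Nichols algebras of one-parameter families of
finite Gelfand-Kirillov dimension}, arXiv:2301.13041.

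\bibitem[DKP]{DKP} C. De Concini, V. G. Kac, C. Procesi, \emph{Quantum coadjoint
action}, J. Amer. Math. Soc. \textbf{5} (1992), 151--189.

\bibitem[H]{H} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv.
Math. \textbf{220} (2009), 59--124.

\bibitem[MM]{MM} J. W. Milnor, J. C. Moore, \emph{On the structure of Hopf algebras},
Ann. of Math. \textbf{81} (1965), 211--264.

\end{thebibliography}

\end{document}
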